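# A short proof of the risk expansion for highest density region estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samworth and Wand (2010) obtained an expansion, uniform in the bandwidth, for the risk of the kernel estimator of a highest-density region. We give a short and elementary proof of their theorem under slightly weaker conditions. A deterministic inequality replaces the loss by a weighted sum of absolute values of finitely many linear statistics. A fourth-moment bound controls the remainder, and the central limit theorem gives the leading term.

## 1. Introduction

A highest-density region (HDR) is the set on which a density lies above a certain level, the level being chosen to give the set a prescribed probability [Hyndman (1996)]. A natural estimator is the corresponding region of a kernel density estimate. Samworth and Wand (2010, Theorem 1) found the leading terms in the risk of this estimator on the real line, and built a bandwidth selector on them. The difficulty in their theorem is that the level is itself a nonlinear function of the data, and its error is of the same order as that of the density estimate.

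Their proof writes the risk as an integral of pointwise misclassification probabilities, and reduces the range of integration three times. It applies an empirical process inequality of Giné and Guillou (2002) to the estimator and to its derivative. It also expands the mean and variance of the estimated level, and its covariance with the density estimate, before ending with the Berry–Esseen inequality.

In this article we approximate the loss before taking its expectation, and none of those ingredients is then needed. The approximation is a deterministic inequality that requires no smoothness of the estimated density, which may cross the level many times or have flat pieces. Its remainder is small in mean as soon as the uniform error near the HDR is of smaller order than the bandwidth. A crude moment bound is enough for this.

Several earlier contributions are closely related. Doss and Weng (2018) obtain an HDR risk expansion in two or more dimensions, again applying the results of Giné and Guillou (2002) to the estimator and its gradient. Limit theorems for the loss are given by Cadre (2006), Mason and Polonik (2009) and Cadre, Pelletier and Pudlo (2013). The viewpoint nearest to ours is that of Qiao (2020). For a *known* level, he approximates the loss and the risk by weighted absolute errors of the density estimate on the boundary of the level set. Our approximation (2.3) is an analogue for an estimated level.

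We also borrow some specific ideas. The linear functional $T$ below is the one Samworth and Wand found for the error in the level. Trapping the level between two trial values is a device used for a cruder bound in the first step of their proof, and it is familiar from work on sample quantiles [Ghosh (1971)]. The normal approximation to a mean absolute error is standard in $L_1$ density estimation [Devroye and Györfi (1985), Hall and Wand (1988)]. The uniform rate $n^{-1/2}h^{-1}$ goes back to Parzen (1962).

Section 2 states the theorem and the approximation behind it. The Appendix contains the complete proof.

## 2. Asymptotic risk results

Fix $\tau\in(0,1)$. To a density $f$ on $\mathbb R$ we attach the level and the region
$$
f_\tau=\inf\Big\{y>0:\int_{\{f\ge y\}}f\le 1-\tau\Big\},\qquad R_\tau=\{f\ge f_\tau\}.
$$
Given independent observations $X_1,\dots,X_n$ from $f$, a kernel $K$ and a bandwidth $h>0$, put $K_h=h^{-1}K(\cdot/h)$ and
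$$
\widehat f_h(x)=\frac1n\sum_{i=1}^nK_h(x-X_i).
$$
The level and region attached to $\widehat f_h$ are denoted by $\widehat f_{h,\tau}$ and $\widehat R_{h,\tau}$. The loss is $\mu_f(\widehat R_{h,\tau}\triangle R_\tau)$, where $\mu_f(S)=\int_Sf$ and $\triangle$ is the symmetric difference. We work under three conditions.

**(A1):** The density $f$ is uniformly continuous. The equation $f(x)=f_\tau$ has finitely many solutions $x_1<\dots<x_{2r}$. For some $\delta>0$, $f$ has two continuous derivatives on $\bigcup_{j=1}^r[x_{2j-1}-\delta,x_{2j}+\delta]$, and $f'(x_{2j-1})>0>f'(x_{2j})$ for $j=1,\dots,r$.

**(A2):** The bandwidth lies in $[h^-,h^+]$, where $h^\pm=h_n^\pm$ satisfy $h^+\to0$ and $n(h^-)^4\to\infty$.

**(A3):** The kernel $K$ is a continuously differentiable density with $\int xK(x)\,dx=0$, $\mu_2(K)=\int x^2K(x)\,dx<\infty$ and $\int (K')^2<\infty$.

Condition (A1) is that of Samworth and Wand (2010), and the other two are weaker than theirs. They ask that $n(h^-)^4/\sqrt{\log(1/h^-)}\to\infty$, and that $K$ and $K'$ also have bounded variation.

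Write $R(K)=\int K^2$, $w_j=1/|f'(x_j)|$ and $W=\sum_{j=1}^{2r}w_j$. Set
$$
D_1=\frac{\mu_2(K)}{2W}\Big[\sum_{j=1}^{2r}w_jf''(x_j)+\frac1{f_\tau}\sum_{j=1}^r\{f'(x_{2j})-f'(x_{2j-1})\}\Big],
$$
$$
D_2=\frac{R(K)f_\tau}{W^2}\sum_{j=1}^{2r}w_j^2,\qquad D_{3,j}=\frac{R(K)f_\tau w_j}{W},
$$
$$
\beta_j=\tfrac12\mu_2(K)f''(x_j)-D_1,\qquad \sigma_j=\{R(K)f_\tau-2D_{3,j}+D_2\}^{1/2}.
$$
We shall see in (A.9) that $\sigma_j>0$. Let $N$ be a standard normal random variable, with density $\phi$ and distribution function $\Phi$.

**Theorem 1** [cf. Samworth and Wand (2010)]. *Under* (A1)–(A3),
$$
\begin{aligned}
\mathbb E\{\mu_f(\widehat R_{h,\tau}\triangle R_\tau)\}
={}&\sum_{j=1}^{2r}\Big[\frac{B_{1,j}\,\phi(B_{2,j}n^{1/2}h^{5/2})}{(nh)^{1/2}}
+B_{3,j}h^2\{2\Phi(B_{2,j}n^{1/2}h^{5/2})-1\}\Big]\\
&+o\{(nh)^{-1/2}+h^2\}
\end{aligned}
$$
*as $n\to\infty$, uniformly in $h\in[h^-,h^+]$, where*
$$
B_{1,j}=2f_\tau w_j\sigma_j,\qquad B_{2,j}=|\beta_j|/\sigma_j,\qquad B_{3,j}=f_\tau w_j|\beta_j|.
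$$

For $\sigma>0$ and $t\in\mathbb R$, direct integration gives $\mathbb E|\sigma N+t|=2\sigma\phi(t/\sigma)+|t|\{2\Phi(|t|/\sigma)-1\}$. The sum in the theorem is therefore equal to
$$
f_\tau\sum_{j=1}^{2r}w_j\,\mathbb E\big|(nh)^{-1/2}\sigma_jN+\beta_jh^2\big|. \tag{2.1}
$$

This form suggests the proof. Suppose that $f$ is perturbed by a small function $g$ and the level is raised by $s$. To first order, the endpoint $x_j$ moves outwards by $w_j\{g(x_j)-s\}$. The probability content then changes by $\int_{R_\tau}g+f_\tau\sum_jw_j\{g(x_j)-s\}$. This change vanishes at $s=T(g)$, and the resulting loss is about $\Lambda(g)$, where
$$
T(g)=\frac1W\Big\{\sum_{j=1}^{2r}w_jg(x_j)+\frac1{f_\tau}\int_{R_\tau}g\Big\},\qquad
\Lambda(g)=f_\tau\sum_{j=1}^{2r}w_j|g(x_j)-T(g)|. \tag{2.2}
$$
The first three steps of the proof make this precise, by showing that
$$
\mathbb E\big|\mu_f(\widehat R_{h,\tau}\triangle R_\tau)-\Lambda(\widehat f_h-f)\big|=o\{(nh)^{-1/2}+h^2\} \tag{2.3}
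$$
uniformly in $h\in[h^-,h^+]$. We thus obtain an approximation to the loss itself, as well as to its mean. The fourth step shows that the mean of $\Lambda(\widehat f_h-f)$ is (2.1), to the same accuracy.

## Appendix: Proofs

### Proof of Theorem 1

It is enough to treat an arbitrary sequence $h=h_n\in[h^-,h^+]$, because a failure of uniformity would occur along some such sequence. Thus $h\to0$ and $nh^4\to\infty$. We abbreviate $c=f_\tau$ and write $\lambda$ for Lebesgue measure.

A uniformly continuous density is bounded and vanishes at infinity. This applies to $f$. It also applies to $K$, since $|K(x)-K(y)|\le\|K'\|_2|x-y|^{1/2}$. In particular, $R(K)<\infty$.

The nonincreasing function $y\mapsto\int_{\{f\ge y\}}f$ tends to $1$ as $y\downarrow0$, so $c>0$. It is continuous at $c$, because $\{f=c\}$ is finite. Together with the sign conditions in (A1), this gives
$$
\int_{R_\tau}f=1-\tau,\qquad R_\tau=\bigcup_{j=1}^r[x_{2j-1},x_{2j}].
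$$

Let $I=\bigcup_{j=1}^r[x_{2j-1}-\delta/2,x_{2j}+\delta/2]$. The continuous function $f-c$ vanishes only at the $x_j$, has nonzero derivative there, and tends to $-c$ at infinity. By compactness, there is therefore a $\kappa>0$ such that
$$
|f(x)-c|\ge\kappa\min_j|x-x_j|\quad(x\in I),\qquad |f(x)-c|\ge\kappa\quad(x\notin I). \tag{A.1}
$$
Necessarily $\kappa\le c$ and $\kappa w_j\le1$. Put $A=1+\lambda(R_\tau)/(cW)$, so that $|T(g)|\le A\sup_I|g|$, and put $L=(A+6)/\kappa$. For $m>0$, define
$$
\omega_m(g)=\max_j\sup_{|u|\le Lm}|g(x_j+u)-g(x_j)|.
$$

**Step 1.** We begin with the deterministic inequality.

*There are $\eta,C>0$, depending only on $f$ and $\tau$, with the following property. Let $\tilde f=f+g$ be a density, with level $\tilde f_\tau$ and region $\tilde R_\tau$. If $\|g\|_\infty\le\eta$, and $\sup_I|g|\le m$ for some $m\in(0,\eta]$, then*
$$
|\mu_f(\tilde R_\tau\triangle R_\tau)-\Lambda(g)|\le C\{\omega_m(g)+m^2\}. \tag{A.2}
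$$

Take $\eta<1/L$ so small that the windows $[x_j-Lm,x_j+Lm]$ are disjoint and contained in $I$. For $|s|\le(A+5)m$, consider the set
$$
S_s=\{\tilde f\ge c+s\}.
$$
Its level $c+s$ is positive, since $|s|<\kappa\le c$. We have $|g-s|\le\kappa Lm$ on $I$, and $|g-s|\le\kappa L\eta<\kappa$ everywhere. By (A.1), $|g-s|<|f-c|$ outside the windows, so $S_s$ and $R_\tau$ agree there.

In the $j$th window, use the outward coordinate $u$ given by $x=x_j+(-1)^ju$, so that $R_\tau$ corresponds to $u\le0$. Put $u_j=w_j\{g(x_j)-s\}$, and note that $|u_j|\le w_j\kappa Lm\le Lm$. Taylor's theorem, applied to $f$ alone, gives
$$
\Big|\tilde f(x)-c-s-\frac{u_j-u}{w_j}\Big|\le\rho,\qquad\text{where }\ \rho=\omega_m(g)+\tfrac12L^2m^2\sup_I|f''|.
$$
Within this window, $S_s$ therefore agrees with $\{u\le u_j\}$, except possibly where $|u-u_j|\le w_j\rho$. Summing over the windows,
$$
\Big|\lambda(S_s\triangle R_\tau)-\sum_j|u_j|\Big|\le2W\rho,\qquad
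\Big|\lambda(S_s)-\lambda(R_\tau)-\sum_ju_j\Big|\le2W\rho.
$$

The windows have total length $4rLm$, and on them both $f$ and $\tilde f$ are within $(1+L\sup_I|f'|)m$ of $c$. Replacing either density by $c$ on $S_s\triangle R_\tau$ thus changes its integral by $O(m^2)$. Also, by (2.2),
$$
\int_{R_\tau}\tilde f+c\sum_ju_j=1-\tau+cW\{T(g)-s\}.
$$
Hence there is a $C_1>0$, depending only on $f$ and $\tau$, such that with $\varepsilon=2\omega_m(g)+C_1m^2$ we have, for all $|s|\le(A+5)m$,
$$
\Big|\mu_f(S_s\triangle R_\tau)-c\sum_jw_j|g(x_j)-s|\Big|<cW\varepsilon, \tag{A.3}
$$
$$
\Big|\int_{S_s}\tilde f-(1-\tau)-cW\{T(g)-s\}\Big|<cW\varepsilon. \tag{A.4}
$$

Now require also that $\eta\le1/C_1$. Since $\omega_m(g)\le2m$, we have $\varepsilon\le5m$, so we may take $s=T(g)\pm\varepsilon$ in (A.4). This yields
$$
\int_{S_{T(g)+\varepsilon}}\tilde f<1-\tau<\int_{S_{T(g)-\varepsilon}}\tilde f.
$$
As $y\mapsto\int_{\{\tilde f\ge y\}}\tilde f$ is nonincreasing, it follows that $|\tilde f_\tau-c-T(g)|\le\varepsilon$. Taking $s=\tilde f_\tau-c$ in (A.3) now bounds the left-hand side of (A.2) by $2cW\varepsilon$, as required.

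**Step 2.** From here on, $g=\widehat f_h-f=b+Z$, where $b=\mathbb E\widehat f_h-f$ and $Z=\widehat f_h-\mathbb E\widehat f_h$. We show that
$$
\|b\|_\infty\to0,\qquad \sup_I\big|b-\tfrac12\mu_2(K)h^2f''\big|=o(h^2), \tag{A.5}
$$
$$
\sup_x\mathbb E\{Z'(x)^2\}=O\{(nh^3)^{-1}\},\qquad \mathbb E\|Z\|_\infty^4=o(h^4). \tag{A.6}
$$

We have $b(x)=\int K(z)\{f(x-hz)-f(x)\}\,dz$. Since $f$ is bounded and uniformly continuous, dominated convergence gives the first part of (A.5). For $v\neq0$, let
$$
\gamma(v)=v^{-2}\sup_{x\in I}\big|f(x-v)-f(x)+vf'(x)-\tfrac12v^2f''(x)\big|.
$$
By Taylor's theorem, $\gamma$ is bounded for $|v|\le\delta/2$ and tends to zero with $v$. It is bounded for $|v|>\delta/2$ because $f$ is bounded. The supremum over $I$ in (A.5) is at most $h^2\int z^2K(z)\gamma(hz)\,dz$, which is $o(h^2)$ by dominated convergence.

By Fubini's theorem, $Z$ is an indefinite integral of $Z'=\widehat f_h'-\mathbb E\widehat f_h'$. The first part of (A.6) follows from
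$$
\mathbb E\{Z'(x)^2\}\le n^{-1}\mathbb E\{K_h'(x-X_1)^2\}\le\|f\|_\infty\|K'\|_2^2\,(nh^3)^{-1}.
$$

For $k=0,1$, write $Z^{(k)}=n^{-1}\sum_i\xi_i$, where $\xi_i=K_h^{(k)}(\cdot-X_i)-\mathbb EK_h^{(k)}(\cdot-X_i)$. These functions are independent and centred, and $\|\xi_i\|_2\le2\|K^{(k)}\|_2\,h^{-k-1/2}$. Expand $\|\sum_i\xi_i\|_2^4$ into terms $\langle\xi_{i_1},\xi_{i_2}\rangle\langle\xi_{i_3},\xi_{i_4}\rangle$. A term in which some index occurs only once has mean zero, and there are at most $3n^2$ other terms. Hence
$$
\mathbb E\|Z^{(k)}\|_2^4=O(n^{-2}h^{-4k-2}).
$$
Since $Z$ vanishes at infinity, $Z(x)^2=2\int_{-\infty}^xZZ'\le2\|Z\|_2\|Z'\|_2$. By the Cauchy–Schwarz inequality,
$$
\mathbb E\|Z\|_\infty^4\le4\big(\mathbb E\|Z\|_2^4\;\mathbb E\|Z'\|_2^4\big)^{1/2}=O(n^{-2}h^{-4}).
$$
This is $o(h^4)$ because $nh^4\to\infty$.

**Step 3.** We deduce (2.3). By (A.5), there is a $C_2>0$ such that $\sup_I|b|\le C_2h^2$ for large $n$. Put
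$$
m=\|Z\|_\infty+C_2h^2,\qquad a=(\mathbb Em^4)^{1/4}.
$$
Then $\sup_I|g|\le m$, and $a=o(h)$ by (A.6).

Consider first the event $\{m>h^{1/2}\}$. The loss is at most $1$, and $\Lambda(g)\le cW(1+A)m$. On this event both bounds are at most a constant multiple of $m^4/h^2$, once $h\le1$. Its contribution to (2.3) is therefore $O(a^4/h^2)=o(h^2)$.

On the event $\{m\le h^{1/2}\}$ we have $\|g\|_\infty\le h^{1/2}+\|b\|_\infty\to0$. For large $n$, Step 1 then bounds the absolute difference in (2.3) by
$$
C\{m^2+\omega_m(b)+\omega_m(Z)\}. \tag{A.7}
$$
Here $\mathbb Em^2\le a^2=o(h^2)$. Next, on this event $\omega_m(b)$ is at most the nonrandom quantity $\omega_{h^{1/2}}(b)$, which is $o(h^2)$ by (A.5) and the continuity of $f''$. For the last term, the Cauchy–Schwarz and Markov inequalities and (A.6) give
$$
\begin{aligned}
\mathbb E\,\omega_m(Z)
&\le\sum_{j=1}^{2r}\int_{-\infty}^\infty\mathbb E\big\{|Z'(x_j+u)|\,\mathbf 1_{\{Lm\ge|u|\}}\big\}\,du\\
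&\le2r\sup_x\big[\mathbb E\{Z'(x)^2\}\big]^{1/2}\int_{-\infty}^\infty\min\Big(1,\frac{L^2a^2}{u^2}\Big)\,du\\
&=O\{(nh^3)^{-1/2}a\}=o\{(nh)^{-1/2}\}.
\end{aligned}
$$
Inserting these three bounds in (A.7) proves (2.3).

**Step 4.** It remains to evaluate $\mathbb E\Lambda(g)$. Fix $j$, and define
$$
\alpha_k=\mathbf 1_{\{k=j\}}-\frac{w_k}{W},\qquad Y_n=(nh)^{1/2}\sum_{k=1}^{2r}\alpha_kZ(x_k).
$$
Integrating $f''$ over $R_\tau$ shows that $D_1=\frac12\mu_2(K)T(f'')$. By (A.5) and the linearity of $T$,
$$
g(x_j)-T(g)=(nh)^{-1/2}Y_n+\beta_jh^2-\frac1{cW}\int_{R_\tau}Z+o(h^2), \tag{A.8}
$$
where the last term is nonrandom. The integral $\int_{R_\tau}Z$ is a centred average of $n$ independent variables with values in $[0,1]$. Its mean absolute value is therefore at most $n^{-1/2}=o\{(nh)^{-1/2}\}$.

Since $f$ and $K$ are bounded and $K$ vanishes at infinity, dominated convergence gives
$$
nh\operatorname{Cov}\{Z(x_k),Z(x_l)\}
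=\int K(z)K\Big(z+\frac{x_l-x_k}{h}\Big)f(x_k-hz)\,dz+O(h)\to cR(K)\mathbf 1_{\{k=l\}}.
$$
Consequently,
$$
\operatorname{Var}(Y_n)\to cR(K)\sum_k\alpha_k^2=cR(K)-2D_{3,j}+D_2=\sigma_j^2, \tag{A.9}
$$
and this limit is positive because $\alpha_k\ne0$ for $k\ne j$.

Now $Y_n$ is a sum of $n$ independent centred variables, all bounded in absolute value by a constant multiple of $(nh)^{-1/2}$. This bound tends to zero, so Lindeberg's condition holds and $Y_n$ converges in distribution to $\sigma_jN$.

Let $F_n$ and $F$ be the distribution functions of $Y_n$ and $\sigma_jN$. The identity $\mathbb E|Y_n+t|=\int_{-\infty}^{-t}F_n+\int_{-t}^\infty(1-F_n)$ and its counterpart for $F$ imply that
$$
\sup_{t\in\mathbb R}\Big|\mathbb E|Y_n+t|-\mathbb E|\sigma_jN+t|\Big|\le\int_{-\infty}^\infty|F_n(y)-F(y)|\,dy.
$$
The integrand tends to zero pointwise. By (A.9) and Chebyshev's inequality it is at most a constant multiple of $\min(1,y^{-2})$, so the integral tends to zero too. Taking $t=(nh)^{1/2}\beta_jh^2$ and using (A.8), we obtain
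$$
\mathbb E|g(x_j)-T(g)|=\mathbb E\big|(nh)^{-1/2}\sigma_jN+\beta_jh^2\big|+o\{(nh)^{-1/2}+h^2\}.
$$
Multiply by $cw_j$ and sum over $j$. By (2.3), the risk equals (2.1) up to an error $o\{(nh)^{-1/2}+h^2\}$, which is the assertion of Theorem 1. $\square$
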